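\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\TW}{\mathrm{TW}}

\title{\large \bf On the Curvature of the Largest Eigenvalue and the Painlev\'e II Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The curvature of an eigenvalue of a Gaussian random matrix is its second derivative in an independent Gaussian direction. In the bulk of the spectrum its law was conjectured by Zakrzewski and Delande \cite{ZD} and derived in \cite{vO1}, \cite{vO2}, \cite{FS}. The problem for the largest eigenvalue was raised by Fyodorov \cite{Fyodorov}. Our first main result solves it for every $\beta>0$: the largest eigenvalue and its curvature converge jointly in total variation, and the limiting density is an explicit transform of the critical Baik-Ben Arous-P\'ech\'e distribution. For $\beta=2,4$ this gives closed formulae in terms of the Painlev\'e II equation. Our second main result determines both tails of the limiting curvature. Finally, we prove that the $\beta=2$ law is universal for complex Wigner matrices.
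\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

This paper concerns a weighted sum of the inverse distances from the largest eigenvalue to the other eigenvalues. After defining it, we describe three places where it arises.

\begin{defn}\label{def:K}
Let $\beta>0$ and put $\theta=\beta/2$. Let $\lambda_1>\dots>\lambda_N$ be the Gaussian $\beta$-ensemble, with density proportional to
\begin{equation}\label{eq:GbE}
\prod_{i<j}(\lambda_i-\lambda_j)^{2\theta}\prod_{j=1}^Ne^{-\theta\lambda_j^2/2}.
\end{equation}
Independently, let $\gamma_1,\gamma_2,\dots$ be i.i.d. Gamma random variables with shape $\theta$ and rate $\theta$. We set
\begin{equation}\label{eq:Kdef}
\Lambda_j=N^{1/6}\big(\lambda_j-2\sqrt N\big),\qquad \K_N=\sum_{j=2}^N\frac{\gamma_j}{\Lambda_1-\Lambda_j}-N^{1/3}.
\end{equation}
\end{defn}

\paragraph{Level curvatures.} For $\beta=1,2,4$, let $\mathbf H$ and $\mathbf V$ be independent $N\times N$ GOE, GUE or GSE matrices, normalised to have eigenvalue law \eqref{eq:GbE}. Let $\lambda_1(t)$ be the largest eigenvalue of $\mathbf H+t\mathbf V$. In an eigenbasis of $\mathbf H$ the variables $\gamma_j=|\mathbf V_{1j}|^2$, $j\ge2$, are as in Definition \ref{def:K}, and second order perturbation theory gives
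\begin{equation}\label{eq:curv}
\lambda_1''(0)=2\sum_{j=2}^N\frac{\gamma_j}{\lambda_1-\lambda_j}=2\sqrt N+2N^{1/6}\,\K_N .
\end{equation}
Curvatures are a standard measure of the sensitivity of a disordered or chaotic system to a perturbation. Gaspard, Rice, Mikeska and Nakamura \cite{GRMN} argued that level repulsion produces a tail $|w|^{-\beta-2}$ in their density. Zakrzewski and Delande \cite{ZD} then conjectured that in the bulk the rescaled density is proportional to
\begin{equation}\label{eq:ZD}
(1+w^2)^{-1-\beta/2}.
\end{equation}
This was derived for the Gaussian ensembles by von Oppen \cite{vO1}, \cite{vO2} and by Fyodorov and Sommers \cite{FS}.

In 2011 Fyodorov \cite{Fyodorov} asked what replaces \eqref{eq:ZD} for an extreme eigenvalue. For the GUE he reduced the question to an asymptotic problem for the half-line orthogonal polynomials of \cite{NM}, and left that problem open. He solved instead the simpler one in which the curvature is averaged over all the GUE eigenvalues in a window at the edge. To our knowledge, the limit law of $\K_N$ has not been found for any value of $\beta$. The closest exact results, also for $\beta=2$, concern the first gap \cite{WBF} and the mean density of eigenvalues seen from the largest one \cite{PS}.

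\paragraph{Rank one perturbations.} Up to normalisation, $\sum_j\gamma_j/(z-\lambda_j)$ is a diagonal entry of the resolvent, and its level sets are the spectra of rank one perturbations. At the pole $z=\lambda_1$ its residue is the independent Gamma variable $\gamma_1$. The variable $\K_N$ is the rescaled constant term in the Laurent expansion at this pole. It is the first coefficient which depends on the rest of the spectrum.

\paragraph{The spherical Sherrington-Kirkpatrick model.} At low temperature a spin in this model aligns partially with the top eigenvector of a GOE matrix. The fluctuations of this overlap are described by the sum \eqref{eq:Kdef} with $\beta=1$, where the $\gamma_j$ play the role of thermal noise, see \cite{BCLW}. The related sum without weights appears in the overlap of two spins, and was shown to converge by Landon and Sosoe \cite{LS}.

\subsection{Main results}

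\paragraph{The limit law.} We write $\TW_\beta(x)$ for the Tracy-Widom distribution function, normalised as in \cite{RRV}. We write $F_\beta(x,w)$ for its deformation by a critical rank one perturbation with parameter $w$. This function was found for $\beta=2$ by Baik, Ben Arous and P\'ech\'e \cite{BBP} and for all $\beta$ by Bloemendal and Vir\'ag \cite{BV}; its definition is recalled in \eqref{eq:BV}. It is characterised in \cite{BV} by a boundary value problem for the equation
\begin{equation}\label{eq:PDE}
\partial_xF+\tfrac2\beta\,\partial_w^2F+(x-w^2)\,\partial_wF=0 .
\end{equation}

Let $\Phi(x,w)=w^3/3-xw$. We use the following operators on functions of $(x,w)$, where $a>0$:
\begin{equation}
\mathsf Rh(x,w)=e^{\theta\Phi(x,w)}h(x,-w),\qquad
\mathsf I^ah(x,w)=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}h(x,w-t)\,dt .
\end{equation}
Since $\Phi$ is odd in $w$, the operator $\mathsf R$ is an involution. The fractional derivative is $\mathsf D^a=\partial_w^{\lceil a\rceil}\mathsf I^{\lceil a\rceil-a}$, where $\mathsf I^0$ is the identity.

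\begin{thm}\label{thm:main}
Let $\beta>0$. As $N\to\infty$, the joint density of $(\Lambda_1,\K_N)$ converges, locally uniformly and in $L^1(\R^2)$, to the strictly positive probability density
\begin{equation}\label{eq:main}
\rho_\beta=c_\beta\;\mathsf D^{1+\beta}\,\mathsf R\,\mathsf D^{1+\beta/2}\,\mathsf R\,\partial_wF_\beta,\qquad c_\beta=\frac{(2/\beta)^{1+\beta/2}}{\Gamma(1+\beta)} .
\end{equation}
\end{thm}

The proof rests on an identity at finite $N$, Proposition \ref{prop:identity}. The earlier works \cite{FS}, \cite{Fyodorov} start from the characteristic function of the curvature, which is an average of a ratio of characteristic polynomials. We work with the density instead. Under a weight $\det^s$, the density of a weighted sum of inverse points turns out to be a positive average of $\det^{s+\theta}$ for a matrix with a rank one perturbation. That average is in turn a fractional integral of the density under the weight $\det^{s+\theta}$. Two such steps lead from $s=0$, which gives $F_\beta$, to $s=\beta$, which is the ensemble seen from its largest eigenvalue. To carry the derivatives through the limit we use log-concavity, a property established for $\TW_\beta$ itself by Baslingker and Krishnapur \cite{BK}.

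\begin{rmk}
Equation \eqref{eq:PDE} is a quantum Painlev\'e II equation \cite{Rumanov}. It is known that gauge factors and fractional derivatives act as B\"acklund transformations on equations of this kind \cite{Nagoya}. The operator in \eqref{eq:main} is a transformation of this type, although our proof does not use \eqref{eq:PDE}.
\end{rmk}

\paragraph{Painlev\'e II.} Let $u$ be the Hastings-McLeod solution of $u''=2u^3+xu$, with $u(x)\sim\mathrm{Ai}(x)$ as $x\to\infty$. Put
\begin{equation*}
v(x)=\int_x^\infty u(t)^2dt,\qquad \mu(x)=\int_x^\infty u(t)\,dt,
\end{equation*}
so that $\TW_2(x)=\exp(-\int_x^\infty v)$. Let $f,g$ be the functions of Baik and Rains \cite{BR}, defined by
\begin{equation}\label{eq:Lax}
\partial_w\begin{pmatrix}f\\g\end{pmatrix}=\begin{pmatrix}u^2&-wu-u'\\-wu+u'&w^2-x-u^2\end{pmatrix}\begin{pmatrix}f\\g\end{pmatrix},\qquad f(x,0)=g(x,0)=e^{-\mu(x)} .
\end{equation}
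The first formula below answers Fyodorov's question in its original setting.

\begin{thm}\label{thm:painleve}
For the GUE we have
\begin{equation}\label{eq:GUE}
\rho_2(x,w)=\TW_2(x)\,\frac{\partial^2}{\partial w^2}\left[\left(vw+\frac{u^2+v^2}2\right)f+uv\,g\right].
\end{equation}
For the GSE, with $\mathsf R_2$ denoting the operator $\mathsf R$ at $\beta=2$, we have
\begin{equation}\label{eq:GSE}
\rho_4\big(2^{-2/3}x,2^{-1/3}w\big)=\frac{\TW_2(x)^{1/2}}{24}\,\partial_w^5\,\mathsf R_2\,\partial_w^3\,\mathsf R_2\,\partial_w\left[f\cosh\frac\mu2+g\sinh\frac\mu2\right].
\end{equation}
Both right-hand sides are combinations of $f$ and $g$ with coefficients polynomial in $w$.
\end{thm}

\begin{rmk}
For the GOE, formula \eqref{eq:main} reads $\rho_1=2\sqrt2\,\partial_w^2\,\mathsf R\,\partial_w^2\,\mathsf I^{1/2}\,\mathsf R\,\partial_wF_1$, so a single integration remains. A Painlev\'e representation of $F_1$ was given by Mo \cite{Mo}.
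\end{rmk}

\paragraph{The tails.} Let $\varrho_\beta(w)=\int_\R\rho_\beta(x,w)\,dx$ be the density of the limit of $\K_N$. In contrast with \eqref{eq:ZD}, it has a heavy tail on one side only.

\begin{thm}\label{thm:tails}
Let $\beta>0$. As $w\to+\infty$,
\begin{align}
\varrho_\beta(-w)&\sim\frac{2\,\Gamma(1+\beta/2)}{\pi\sqrt3\,(\beta/2)^{\beta/2}}\left(\frac w3\right)^{2-3\beta/2}\exp\left(-\frac{4\beta}{27}w^3\right),\label{eq:left}\\
\varrho_\beta(w)&\sim C_\beta\,w^{-\beta-2},\label{eq:right}
\end{align}
where $C_\beta\in(0,\infty)$ is given by \eqref{eq:Cbeta}.
\end{thm}

\paragraph{Universality.} In Section \ref{sec:Wigner} we show that \eqref{eq:GUE} is also the limit law when $\mathbf H$ is a complex Wigner matrix with subgaussian entries.

\section{Proofs of The Main Results}
\subsection{Preliminaries}

Let $J_n$ be the symmetric tridiagonal matrix with diagonal $a_n,\dots,a_1$ and off-diagonal $b_{n-1},\dots,b_1>0$. The entries are independent, $a_i$ is centred normal with variance $1/\theta$, and $b_i^2$ is Gamma with shape $i\theta$ and rate $\theta$. Thus $J_n$ is $J_{n+1}$ with its first row and column removed. Let $\mathbf e$ be the first coordinate vector. We use four known results.

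\begin{enumerate}
\item[(A)] (Dumitriu and Edelman \cite{DE}.) The eigenvalues of $J_n$ have the law \eqref{eq:GbE} with $N=n$. The squared first components $(q_1,\dots,q_n)$ of the unit eigenvectors are independent of the eigenvalues and have the Dirichlet$(\theta,\dots,\theta)$ law.

\item[(B)] (Ram\'irez, Rider and Vir\'ag \cite{RRV}.) For each $k$, the vector $(\Lambda_1,\dots,\Lambda_k)$ converges in law to the first $k$ terms of a random sequence which almost surely decreases strictly to $-\infty$. The first term has distribution function $\TW_\beta$, and as $x\to\infty$,
\begin{equation}\label{eq:TWtails}
\log\big(1-\TW_\beta(x)\big)\sim-\tfrac43\theta x^{3/2},\qquad \log\TW_\beta(-x)\sim-\tfrac1{12}\theta x^3 .
\end{equation}

\item[(C)] (Bloemendal and Vir\'ag \cite{BV}.) If $n^{1/6}(X_n-2\sqrt n)\to x$ and $n^{-1/6}(\sqrt n-Y_n)\to w$, then
\begin{equation}\label{eq:BV}
\Prob\big(\lambda_{\max}(J_n+Y_n\mathbf e\mathbf e^T)<X_n\big)\longrightarrow F_\beta(x,w).
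\end{equation}
Both $F_\beta(\cdot,w)$ and $\TW_\beta$ are continuous distribution functions. Moreover $F_\beta(x,w)$ tends to $0$ as $w\to-\infty$ and to $\TW_\beta(x)$ as $w\to+\infty$.

\item[(D)] (Pr\'ekopa \cite{Prekopa}.) Integrating a log-concave function over some of its variables gives a log-concave function of the others.
\end{enumerate}

For $s\ge0$ and a symmetric matrix $A$, let $\det_+^sA$ equal $(\det A)^s$ if $A$ is positive definite and $0$ otherwise. For a real number $y$ we write $y_+^s$ with the same meaning. Define
\begin{equation}
M_{n,s}(X,Y)=\E\left[{\det}_+^s\big(X-J_n-Y\mathbf e\mathbf e^T\big)\right],\qquad S_n(X)=\sum_{j=1}^n\frac{\gamma_j}{X-\lambda_j},
\end{equation}
where the sum is over the eigenvalues of $J_n$. Finally, let $P_{n,s}(X,\cdot)$ be the density of the measure
\begin{equation}
B\longmapsto\E\left[{\det}_+^s(X-J_n)\,\mathbf 1\big(S_n(X)\in B\big)\right],
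\end{equation}
which is carried by $(0,\infty)$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Proofs}

\begin{prop}\label{prop:identity}
Let $n\ge1$, $s\ge0$ and $X\in\R$. For $Y>0$,
\begin{equation}\label{eq:id1}
P_{n,s}(X,Y)=\omega_n(X,Y)\,M_{n,s+\theta}(X,Y),\qquad\omega_n(X,Y)=\frac{\theta^{n\theta}Y^{n\theta-1}}{\Gamma(n\theta)}e^{\theta(Y^2/2-XY)} .
\end{equation}
For $Y\in\R$,
\begin{equation}\label{eq:id2}
M_{n+1,s}(X,Y)=\E\int_0^\infty(X-Y-a_{n+1}-Y')_+^s\,P_{n,s}(X,Y')\,dY' .
\end{equation}
\end{prop}

\begin{proof}
Condition on the eigenvalues and suppose that $\lambda_1<X$. The variables $\gamma_j/(X-\lambda_j)$ are then independent Gamma variables with shape $\theta$ and rates $\theta(X-\lambda_j)$. Write their values as $Yq_j$, with $q$ in the simplex. We find that their sum has density
\begin{equation*}
\frac{\theta^{n\theta}Y^{n\theta-1}}{\Gamma(n\theta)}\prod_{j=1}^n(X-\lambda_j)^\theta\;\E_q\exp\Big(-\theta Y\sum_{j=1}^nq_j(X-\lambda_j)\Big),
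\end{equation*}
where $q$ is Dirichlet$(\theta,\dots,\theta)$. By (A) we may take $q$ to be the vector of spectral weights of $J_n$, and then $\sum_jq_j\lambda_j=a_n$. Hence
\begin{equation*}
P_{n,s}(X,Y)=\frac{\theta^{n\theta}Y^{n\theta-1}}{\Gamma(n\theta)}e^{-\theta XY}\,\E\left[e^{\theta Ya_n}{\det}_+^{s+\theta}(X-J_n)\right].
\end{equation*}
Now $\E[e^{\theta Ya_n}h(a_n)]=e^{\theta Y^2/2}\E[h(a_n+Y)]$ for any $h\ge0$, which gives \eqref{eq:id1}.

For \eqref{eq:id2}, the Schur complement formula gives
\begin{equation*}
{\det}_+^s\big(X-J_{n+1}-Y\mathbf e\mathbf e^T\big)={\det}_+^s(X-J_n)\,\Big(X-Y-a_{n+1}-\sum_{j=1}^n\frac{b_n^2q_j}{X-\lambda_j}\Big)_+^s .
\end{equation*}
By (A), the $b_n^2q_j$ are i.i.d. copies of $\gamma_1$, independent of the eigenvalues of $J_n$ and of $a_{n+1}$. It remains to take expectations.
\end{proof}

\begin{prop}\label{prop:logconcave}
The function $M_{n,s}$ is log-concave on $\R^2$ and non-increasing in $Y$.
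\end{prop}

\begin{proof}
Monotonicity is clear. Since $\log\det$ is concave on the positive definite cone, $\det_+^s(X-J_n-Y\mathbf e\mathbf e^T)$ is a log-concave function of $(X,Y,a,b)\in\R^{2n+1}$. It is even in each $b_i$, as one sees by conjugating with a diagonal matrix of signs. It is therefore non-increasing in each $b_i>0$, and so it stays log-concave after the convex substitution $b_i=e^{t_i}$. The density of $t_i$ is proportional to $\exp(2i\theta t_i-\theta e^{2t_i})$, which is log-concave, as is the density of $a_i$. The claim follows from (D).
\end{proof}

We now rescale. From here on $X=2\sqrt N+N^{-1/6}x$. Put
\begin{equation*}
B_N(x)=\sqrt{\frac\theta{2\pi}}\,(eN)^{-N\theta/2}e^{-\theta N^{1/3}x}.
\end{equation*}
Define $A_k=A_k(N,x)$ by $A_0=1$ and
\begin{equation}\label{eq:Ak}
A_{k+1}=A_k\,\Gamma\big(1+(k+1)\theta\big)\,N^{1/6+(2k-1)\theta/3}\,B_N(x).
\end{equation}
For $0\le k\le N$ let
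\begin{align*}
p_k^N(x,w)&=A_k\,N^{1/6}\,P_{N+1-k,\,k\theta}\big(X,\sqrt N+N^{1/6}w\big),\\
G_k^N(x,w)&=A_k\,\frac{N^{-k\theta/6}}{\Gamma(1+k\theta)}\,M_{N+2-k,\,k\theta}\big(X,\sqrt N-N^{1/6}w\big).
\end{align*}
Since $\log A_k$ is affine in $x$, the function $G_k^N$ is log-concave on $\R^2$. It is also non-decreasing in $w$.

Stirling's formula and the expansion of $\log(1+N^{-1/3}w)$ to third order give, for fixed $k$ and locally uniformly in $(x,w)$,
\begin{equation*}
\omega_{N+1-k}\big(X,\sqrt N+N^{1/6}w\big)=(1+o(1))\,N^{(k-1)\theta/2}B_N(x)\,e^{\theta\Phi(x,w)} .
\end{equation*}
With the normalisation \eqref{eq:Ak}, Proposition \ref{prop:identity} therefore becomes
\begin{align}
p_k^N&=(1+o(1))\,\mathsf RG_{k+1}^N\qquad\text{locally uniformly},\label{eq:scaled1}\\
G_k^N(x,w)&=\frac1{\Gamma(1+k\theta)}\,\E\int_\R(w+\varepsilon_N-y)_+^{k\theta}\,p_k^N(x,y)\,dy,\label{eq:scaled2}
\end{align}
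where $\varepsilon_N$ is normal with mean $N^{-1/3}x$ and variance $N^{-1/3}/\theta$.

\begin{prop}[Passage to the limit]\label{prop:limit}
For every $k\ge0$, the functions $G_k^N$ and $p_k^N$ converge locally uniformly on $\R^2$ to strictly positive functions $G_k$ and $p_k$, which are smooth in $w$. Each $G_k$ is log-concave on $\R^2$ and non-decreasing in $w$. We have $G_0=F_\beta$ and
\begin{equation}\label{eq:ladder}
G_k=\mathsf I^{1+k\theta}p_k,\qquad p_k=\mathsf D^{1+k\theta}G_k,\qquad G_{k+1}=\mathsf Rp_k .
\end{equation}
Moreover, for $k\ge1$ and all real $x,\tau,W$,
\begin{equation}\label{eq:truncated}
\int_{-\infty}^We^{-\tau w}p_k^N(x,w)\,dw\longrightarrow\int_{-\infty}^We^{-\tau w}p_k(x,w)\,dw .
\end{equation}
\end{prop}

\begin{proof}
Fix $x$ and omit it from the notation. We prove the following by induction on $k$:

\smallskip
\noindent$(\mathrm H_k)$ \emph{$G_k^N$ converges almost everywhere to a finite, non-decreasing, log-concave function $G_k$, and $0<\int e^{-\tau w}G_k(w)\,dw<\infty$ for all $\tau$ in a non-empty open interval $T_k\subset(0,\infty)$.}
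\smallskip

For $k=0$ the convergence is \eqref{eq:BV}. The limit is bounded, non-zero and log-concave, and it tends to $0$ at $-\infty$. Hence it decays at least exponentially there, and $(\mathrm H_0)$ holds.

Assume $(\mathrm H_k)$ and let $\tau\in T_k$. Choose points of convergence $w_1<w_2<w_3$ such that $e^{-\tau w}G_k(w)$ is strictly larger at $w_2$ than at $w_1$ and $w_3$. For large $N$, log-concavity then bounds $e^{-\tau w}G_k^N(w)$ by $Ce^{-c|w|}$ outside $[w_1,w_3]$, and monotonicity bounds it inside. So the Laplace transforms of the $G_k^N$ converge on $T_k$ to that of $G_k$. By \eqref{eq:scaled2},
\begin{equation*}
\int_\R e^{-\tau w}G_k^N(w)\,dw=\tau^{-1-k\theta}\,\E\big[e^{\tau\varepsilon_N}\big]\int_\R e^{-\tau w}p_k^N(w)\,dw .
\end{equation*}
Thus the Laplace transforms of the $p_k^N$ also converge on $T_k$. By the continuity theorem there is a non-zero measure $\nu_k$ such that, for each $\tau\in T_k$,
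\begin{equation}\label{eq:weak}
e^{-\tau w}p_k^N(w)\,dw\longrightarrow e^{-\tau w}\nu_k(dw)\quad\text{weakly, as finite measures.}
\end{equation}
By uniqueness of Laplace transforms, $G_k=\mathsf I^{1+k\theta}\nu_k$ almost everywhere.

By \eqref{eq:scaled1} and \eqref{eq:weak}, the measures $G_{k+1}^N(w)\,dw$ converge vaguely. Their densities are monotone, so they converge almost everywhere to a finite non-decreasing function $G_{k+1}$, which we may take to be log-concave. It follows that $\nu_k$ has density $p_k=\mathsf RG_{k+1}$, and in particular $G_{k+1}$ is non-zero. For $\tau\in T_k$ we have
\begin{equation*}
\int_\R e^{-\tau w+\theta\Phi(x,w)}G_{k+1}(-w)\,dw<\infty .
\end{equation*}
Since $\Phi$ grows cubically, $G_{k+1}$ is integrable at $-\infty$ against every exponential. At $+\infty$ it grows at most exponentially, by log-concavity. This proves $(\mathrm H_{k+1})$, with $T_{k+1}$ a half-line.

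Each $G_{k+1}(w)$ is positive for large $w$. So $p_k(w)>0$ for very negative $w$, and hence $G_k>0$ everywhere. As this holds for all $k$, we also get $p_k>0$ everywhere. A finite positive log-concave function is continuous, so the monotone functions $G_k^N$ converge at every $w$. Since $x$ was arbitrary, the concave functions $\log G_k^N$ converge pointwise on $\R^2$ to a finite limit, and therefore locally uniformly. By \eqref{eq:scaled1}, the $p_k^N$ converge locally uniformly too. The limit \eqref{eq:truncated} follows from \eqref{eq:weak}, applied with an element of the half-line $T_k$ larger than $\tau$.

Finally, $p_k=\mathsf RG_{k+1}$ decays faster than any exponential at $-\infty$. If such a function is of class $C^m$, then its image under $\mathsf I^{1+k\theta}$ is of class $C^{m+1}$. (Near a given point, split the function into a compactly supported part and a part supported strictly to the left.) Induction on $m$, for all $k$ at once, shows that every $G_k$ and $p_k$ is smooth. The rule $\mathsf I^a\mathsf I^b=\mathsf I^{a+b}$ now gives $\mathsf D^{1+k\theta}G_k=p_k$.
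\end{proof}

\begin{prop}\label{prop:tight}
The sequence $(\K_N)_{N\ge2}$ is tight.
\end{prop}

\begin{proof}
Let $m_N(x)=\sum_{j=1}^N\gamma_j/(x-\Lambda_j)-N^{1/3}$. By \eqref{eq:id2} with $s=0$, and by (C),
\begin{equation*}
\Prob\big(\Lambda_1<x,\ m_N(x)<w+\varepsilon_N\big)\longrightarrow F_\beta(x,w).
\end{equation*}
The limit increases from $0$ to $\lim_N\Prob(\Lambda_1<x)$ as $w$ runs over $\R$. Hence $m_N(x)\mathbf 1(\Lambda_1<x)$ is tight for each fixed $x$.

Consider the event that $|\Lambda_1|\le x-1$ and $\Lambda_1-\Lambda_2\ge\delta$. By (B), its limiting probability is close to $1$ when $x$ is large and $\delta$ is small. On this event, for $j\ge2$,
\begin{equation*}
0\le\frac1{\Lambda_1-\Lambda_j}-\frac1{x-\Lambda_j}\le C_{x,\delta}\left(\frac1{x-\Lambda_j}-\frac1{x+1-\Lambda_j}\right),
\end{equation*}
with $C_{x,\delta}=2x(1+2x/\delta)$. Multiplying by $\gamma_j$ and summing gives
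\begin{equation*}
m_N(x)-\gamma_1\le\K_N\le m_N(x)+C_{x,\delta}\big(m_N(x)-m_N(x+1)\big),
\end{equation*}
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Mehta's integral (see \cite{Forrester}), the integral of \eqref{eq:GbE} over ordered $N$-tuples is
\begin{equation*}
Z_N=(2\pi)^{N/2}\,\theta^{-N/2-\theta N(N-1)/2}\prod_{j=1}^N\frac{\Gamma(j\theta)}{\Gamma(\theta)} .
\end{equation*}
Separate the factors of \eqref{eq:GbE} which contain $\lambda_1$. This shows that the joint density of $\lambda_1$ and $\sum_{j\ge2}\gamma_j/(\lambda_1-\lambda_j)$ at $(X,Y)$ is
\begin{equation*}
\frac{Z_{N-1}}{Z_N}\,e^{-\theta X^2/2}\,P_{N-1,2\theta}(X,Y).
\end{equation*}
The change of variables $X=2\sqrt N+N^{-1/6}x$, $Y=\sqrt N+N^{1/6}w$ has Jacobian $1$. Locally uniformly in $x$, Stirling's formula gives
\begin{equation*}
\frac{Z_{N-1}}{Z_N}e^{-\theta X^2/2}=\sqrt{\frac\theta{2\pi}}\,\frac{\theta^{(N-1)\theta}\,\Gamma(\theta)}{\Gamma(N\theta)}\,e^{-\theta X^2/2}\sim\theta^{-\theta}\,\Gamma(\theta)\,N^{1/2}B_N(x)^2 .
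\end{equation*}
On the other hand, $A_2N^{1/6}=\Gamma(1+\theta)\Gamma(1+2\theta)N^{1/2}B_N(x)^2$. So the density of $(\Lambda_1,\K_N)$ is $(1+o(1))\,c_\beta\,p_2^N$, and it converges locally uniformly to
\begin{equation}\label{eq:rhop2}
\rho_\beta=c_\beta\,p_2 .
\end{equation}
By \eqref{eq:ladder} this is the function \eqref{eq:main}. By (B) and Proposition \ref{prop:tight} it has total mass $1$. Convergence in $L^1$ then follows from Scheff\'e's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:painleve}]
We use the formulae
\begin{equation*}
F_2(x,w)=\TW_2(x)\,f,\qquad F_4\big(2^{-2/3}x,2^{-1/3}w\big)=\TW_2(x)^{1/2}\left(f\cosh\frac\mu2+g\sinh\frac\mu2\right).
\end{equation*}
The first is due to Baik \cite{Baik}, and both are proved in \cite{BV}.

Put $\alpha_\pm=wu\pm u'$ and $d=w^2-x-u^2$. The map $w\mapsto-w$ fixes $d$ and sends $\alpha_\pm$ to $-\alpha_\mp$. It follows that $(\mathsf R_2g,\mathsf R_2f)$ also solves the initial value problem \eqref{eq:Lax}. Thus $\mathsf R_2$ exchanges $f$ and $g$, a symmetry already noted in \cite{BR}. For polynomials $A,B$ in $w$ we therefore have
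\begin{align*}
\mathsf R_2(Af+Bg)&=B(-w)f+A(-w)g,\\
\partial_w(Af+Bg)&=(\partial_wA+u^2A-\alpha_-B)f+(\partial_wB-\alpha_+A+dB)g .
\end{align*}
This proves the last sentence of the theorem.

Next, $u^2d-\alpha_+\alpha_-=(u')^2-xu^2-u^4=v$, because the last two expressions have derivative $-u^2$ and vanish at $+\infty$. Take $\beta=2$ and omit the common factor $\TW_2(x)$. Starting from $G_0=f$, the relations \eqref{eq:ladder} give successively
\begin{align*}
p_0&=u^2f-\alpha_+g, & G_1&=\alpha_-f+u^2g,\\
\partial_wG_1&=uf+vg, & p_1&=(u^3-v\alpha_-)f+(vd-u\alpha_+)g,\\
G_2&=(vd+u\alpha_-)f+(u^3+v\alpha_+)g, & \partial_wG_2&=(2vw+u^2+v^2)f+2uv\,g .
\end{align*}
Since $p_2=\partial_w^3G_2$ and $c_2=\frac12$, we obtain \eqref{eq:GUE}.

For $\beta=4$ we have $2\Phi(2^{-2/3}x,2^{-1/3}w)=\Phi(x,w)$, so the rescaling turns $\mathsf R$ into $\mathsf R_2$. The nine derivatives in \eqref{eq:main} contribute a factor $(2^{1/3})^9=8$, and $8c_4=\frac1{24}$. This gives \eqref{eq:GSE}.
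\end{proof}

For the tails we need two steps of \eqref{eq:ladder} at once. Writing out $p_k=\mathsf R\,\mathsf I^{1+(k+1)\theta}\,\mathsf RG_{k+2}$, we get
\begin{equation}\label{eq:twostep}
p_k(x,w)=\int_0^\infty\frac{t^{(k+1)\theta}}{\Gamma(1+(k+1)\theta)}\,e^{-\theta\left((w^2-x)t+wt^2+t^3/3\right)}\,G_{k+2}(x,w+t)\,dt .
\end{equation}
We first find the behaviour of the $G_k$ for large $x$.

\begin{prop}\label{prop:largex}
Fix $k\ge0$ and let $r\to\infty$. Then, uniformly for $0\le w\le6r$,
\begin{equation}\label{eq:largex}
G_k(r^2,w)\sim z_k(r)\frac{(w+r)^{k\theta}}{\Gamma(1+k\theta)},\qquad z_k(r)=\prod_{j=1}^k\left[\frac{\Gamma(1+j\theta)}{(2r)^{j\theta}}\sqrt{\frac{\theta r}\pi}\,e^{-\frac23\theta r^3}\right].
\end{equation}
Moreover, for large $r$ and all $w\ge r/2$,
\begin{equation}\label{eq:slope}
0\le\partial_w\log G_k(r^2,w)\le C/r .
\end{equation}
\end{prop}

\begin{proof}
We omit the argument $x=r^2$. The relation $p_k=\mathsf RG_{k+1}$ reads
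\begin{equation}\label{eq:peak}
p_k(-y)=\exp\left(\tfrac23\theta r^3-\tfrac13\theta(y-r)^2(y+2r)\right)G_{k+1}(y).
\end{equation}
Let $\zeta_k=\int_{-r-1}^{-r+1}p_k$. Integrating \eqref{eq:peak} over $r\le y\le r+r^{-1/2}$ and using monotonicity gives $\zeta_k\ge cr^{-1/2}e^{2\theta r^3/3}G_{k+1}(r)$. For $-r\le y\le r-1$ we have $G_{k+1}(y)\le G_{k+1}(r)$ and $(y-r)^2(y+2r)\ge r$. Hence, for large $r$,
\begin{equation}\label{eq:small}
p_k(y)\le e^{-cr}\zeta_k\qquad\text{for }-r+1\le y\le r .
\end{equation}
Consequently, uniformly for $0\le w\le r$,
\begin{equation}\label{eq:mainpart}
G_k(w)\sim\frac1{\Gamma(1+k\theta)}\int_{-\infty}^{-r+1}(w-y)^{k\theta}p_k(y)\,dy .
\end{equation}
In particular $G_k(r)\le CG_k(0)$. Together with log-concavity, this gives \eqref{eq:slope} for every $k$.

Now insert \eqref{eq:slope}, with $k+1$ in place of $k$, into \eqref{eq:peak}. Laplace's method shows that the range $y<-r-1$ is negligible in \eqref{eq:mainpart}, and that
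\begin{equation*}
\zeta_k\sim\sqrt{\frac\pi{\theta r}}\,e^{\frac23\theta r^3}G_{k+1}(r),\qquad G_k(w)\sim\zeta_k\frac{(w+r)^{k\theta}}{\Gamma(1+k\theta)}\quad(0\le w\le r).
\end{equation*}
By (C) we have $\zeta_0\sim F_\beta(r^2,0)\to1$. The two relations above then give $\zeta_k\sim z_k(r)$ by induction on $k$.

It remains to cover $r\le w\le6r$. For $y$ in this range, \eqref{eq:twostep} and \eqref{eq:slope} give
\begin{equation*}
p_k(y)\le CG_{k+2}(r)\le Cr^{(k+2)\theta}\zeta_{k+2}\le e^{-cr}\zeta_k .
\end{equation*}
So \eqref{eq:small} holds up to $6r$. Hence so do \eqref{eq:mainpart} and its evaluation.
\end{proof}

\begin{rmk}
As a check on the constants, note that
\begin{equation*}
c_\beta\,z_2(\sqrt x)=\frac{\Gamma(1+\beta/2)}{\pi(4\beta)^{\beta/2}}\,x^{1/2-3\beta/4}\,e^{-\frac23\beta x^{3/2}} .
\end{equation*}
This agrees with the right tail of the Tracy-Widom density predicted in \cite{BN}.
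\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
We begin with \eqref{eq:left}. By \eqref{eq:rhop2} and \eqref{eq:ladder},
\begin{equation*}
\varrho_\beta(-w)=c_\beta\,e^{-\theta w^3/3}\int_\R e^{\theta xw}G_3(x,w)\,dx .
\end{equation*}
Fix a large $x_0$. Log-concavity gives $G_3(x,w)\le Ce^{C(|x|+|w|)}$, so for large $w$ the range $x\le x_0$ contributes $O(e^{Cw})$ to the integral. For $x=r^2\ge x_0$, Proposition \ref{prop:largex} bounds the integrand by $Cr^{3/2}e^{Cw}e^{\theta(wr^2-2r^3)}$.

The function $wr^2-2r^3$ attains its maximum $w^3/27$ at $r=w/3$, where its second derivative is $-6r$. It is at most $w^3/54$ for $r\le w/6$, and at most $-r^3$ for $r\ge w$. So only the range $w/6\le r\le w$ matters, and there \eqref{eq:largex} applies. Laplace's method gives, with $r=w/3$,
\begin{align*}
\varrho_\beta(-w)&\sim c_\beta\,\Gamma(1+\theta)\Gamma(1+2\theta)\left(\frac{\theta r}\pi\right)^{3/2}\frac{(4r)^{3\theta}}{(2r)^{6\theta}}\cdot2r\sqrt{\frac\pi{3\theta r}}\;e^{-\frac8{27}\theta w^3}\\
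&=\frac{2\,\Gamma(1+\theta)}{\pi\sqrt3\,\theta^\theta}\,r^{2-3\theta}\,e^{-\frac8{27}\theta w^3},
\end{align*}
which is \eqref{eq:left}.

We deduce \eqref{eq:right} from \eqref{eq:twostep} with $k=2$, by dominated convergence. To construct the dominating function, put
\begin{equation*}
Q(x)=\int_\R p_4(x,w)\,dw,\qquad L(x)=\int_\R e^{-4\theta w}G_4(x,w)\,dw .
\end{equation*}
First we claim that
\begin{equation}\label{eq:Lbound}
\int_\R e^{\theta tx}L(x)\,dx\le Ce^{\theta t^3/3}\qquad\text{for all }t\ge0 .
\end{equation}
Restricting the integral in \eqref{eq:twostep} to $[0,(1+w^2+|x|)^{-1}]$ and using monotonicity gives
\begin{equation*}
G_4(x,w)\le C(1+w^2+|x|)^{1+3\theta}\rho_\beta(x,w).
\end{equation*}
Let $(\Lambda,\K)$ have density $\rho_\beta$, and let $\K_-=\max(-\K,0)$. The left-hand side of \eqref{eq:Lbound} is then at most
\begin{equation*}
C\,\E\big[e^{\theta t\Lambda+|\Lambda|+5\theta\K_-}\big]\le C\,\E\big[e^{\frac32\theta t\Lambda}\big]^{2/3}\,\E\big[e^{3|\Lambda|+15\theta\K_-}\big]^{1/3}.
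\end{equation*}
The last expectation is finite by \eqref{eq:TWtails} and \eqref{eq:left}. By \eqref{eq:TWtails}, the factor before it is at most $\exp\big((\frac3{16}+o(1))\theta t^3\big)$ as $t\to\infty$. This proves \eqref{eq:Lbound}.

Second, we claim that
\begin{equation}\label{eq:Qbound}
Q(x)\le\int_\R e^{-4\theta w}p_4(x+1,w)\,dw=(4\theta)^{1+4\theta}L(x+1).
\end{equation}
The equality follows from \eqref{eq:ladder}. For the inequality let $s=4\theta$, $n=N-3$, $h=N^{-1/6}$ and $X'=X+h$. Condition on the eigenvalues of $J_n$ and suppose that they lie below $X$. By $1-y\le e^{-y}$ and Jensen's inequality,
\begin{equation*}
\frac{\det(X-J_n)^s}{\det(X'-J_n)^s}\le\exp\Big(-sh\sum_j\frac1{X'-\lambda_j}\Big)\le\E_\gamma\big[e^{-shS_n(X')}\big].
\end{equation*}
Also $S_n(X')\le S_n(X)$, and two non-increasing functions of $S_n(X')$ are positively correlated. Hence
\begin{equation*}
\det(X-J_n)^s\,\Prob_\gamma\big(S_n(X)\le Y\big)\le\det(X'-J_n)^s\,\E_\gamma\big[e^{-shS_n(X')}\mathbf 1\big(S_n(X')\le Y\big)\big].
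\end{equation*}
Take expectations, with $Y=\sqrt N+N^{1/6}W$. Since $A_4(N,x+1)=e^{-sN^{1/3}}A_4(N,x)$, we get
\begin{equation*}
\int_{-\infty}^Wp_4^N(x,w)\,dw\le\int_{-\infty}^We^{-sw}p_4^N(x+1,w)\,dw .
\end{equation*}
Letting $N\to\infty$ by means of \eqref{eq:truncated}, and then $W\to\infty$, proves \eqref{eq:Qbound}.

By monotonicity $G_4(x,0)\le CL(x)$. So for $w\ge1$, by \eqref{eq:ladder} and \eqref{eq:Qbound},
\begin{equation}\label{eq:dom}
w^{-4\theta}G_4(x,w)\le C\big(Q(x)+G_4(x,0)\big)\le C\big(L(x)+L(x+1)\big).
\end{equation}
As $w\to\infty$, the left-hand side tends to $Q(x)/\Gamma(1+4\theta)$. Now integrate \eqref{eq:twostep} over $x$ and substitute $t=\sigma/w^2$:
\begin{equation*}
w^{2+2\theta}\varrho_\beta(w)=c_\beta\int_0^\infty\frac{\sigma^{3\theta}e^{-\theta\sigma}}{\Gamma(1+3\theta)}\left[e^{-\theta(wt^2+t^3/3)}\int_\R e^{\theta tx}\,\frac{G_4(x,w+t)}{w^{4\theta}}\,dx\right]d\sigma .
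\end{equation*}
By \eqref{eq:Lbound} and \eqref{eq:dom}, the bracket is at most $C(1+\sigma)^{4\theta}$, and for fixed $\sigma$ it tends to $\int Q/\Gamma(1+4\theta)$. This proves \eqref{eq:right} with
\begin{equation}\label{eq:Cbeta}
C_\beta=\frac{c_\beta}{\theta^{1+3\theta}\,\Gamma(1+4\theta)}\iint_{\R^2}p_4(x,w)\,dx\,dw .
\end{equation}
The constant is positive because $p_4>0$, and finite by \eqref{eq:Lbound} and \eqref{eq:Qbound}.
\end{proof}

\section{The Curvature of the Largest Eigenvalue of a Wigner Matrix}\label{sec:Wigner}

In this section $\mathbf H$ is an $N\times N$ Hermitian matrix with independent entries on and above the diagonal. The real and imaginary parts of the entries above the diagonal are i.i.d. with mean $0$ and variance $\frac12$. The diagonal entries are i.i.d. with mean $0$ and variance $1$. Both laws are subgaussian and do not depend on $N$.

Let $\mathbf V$ be an independent GUE matrix, and let $\lambda_1(t)$ be the largest eigenvalue of $\mathbf H+t\mathbf V$. By (E) below, $\lambda_1(0)$ is simple with probability tending to $1$. On the complementary event we define $\lambda_1''(0)$ arbitrarily.

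\begin{thm}\label{thm:Wigner}
As $N\to\infty$, the pair
\begin{equation*}
\left(N^{1/6}\big(\lambda_1(0)-2\sqrt N\big),\ \frac{\lambda_1''(0)-2\sqrt N}{2N^{1/6}}\right)
\end{equation*}
converges in distribution to the law with density \eqref{eq:GUE}.
\end{thm}

We define $\Lambda_j$ and $\K_N$ by \eqref{eq:Kdef}, using the eigenvalues of $\mathbf H$ and $\theta=1$. By \eqref{eq:curv}, the pair in the theorem is $(\Lambda_1,\K_N)$. Since $\K_N$ depends on the whole spectrum, edge universality alone does not suffice. We combine it with a local law that has no logarithmic loss. Let $\mathsf m_N$ and $\mathsf m_{sc}$ be the Stieltjes transforms of the empirical spectral measure of $\mathbf H/\sqrt N$ and of the semicircle law.

\begin{enumerate}
\item[(E)] (Erd\H os, Yau and Yin \cite{EYY}.) For each $k$, the vector $(\Lambda_1,\dots,\Lambda_k)$ has the same limit law as for the GUE.
\item[(F)] (Cacciapuoti, Maltsev and Schlein, a special case of \cite[Theorem 1]{CMS}.) There are constants $C,M_0$ such that, for large $N$, for $M_0/N\le\eta\le1$ and for all $T>0$,
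\begin{equation*}
\Prob\left(|\mathsf m_N(2+i\eta)-\mathsf m_{sc}(2+i\eta)|\ge\frac T{N\eta}\right)\le\frac CT .
\end{equation*}
\end{enumerate}

For $R>0$ and $k\ge2$ define the truncation
\begin{equation*}
\K_N^{R,k}=\sum_{j=2}^k\frac{\gamma_j}{\Lambda_1-\Lambda_j}-\Re\sum_{j=1}^k\frac1{iR-\Lambda_j}-\Re\sqrt{iR}.
\end{equation*}

\begin{prop}\label{prop:trunc}
For every $\delta>0$,
\begin{equation*}
\lim_{R\to\infty}\limsup_{k\to\infty}\limsup_{N\to\infty}\Prob\big(|\K_N-\K_N^{R,k}|>\delta\big)=0 .
\end{equation*}
\end{prop}

\begin{proof}
Put
\begin{equation*}
\Delta_N(R)=\sum_{j=1}^N\frac1{iR-\Lambda_j}-N^{1/3}+\sqrt{iR}.
\end{equation*}
With $\eta=RN^{-2/3}$, the sum equals $-N^{1/3}\mathsf m_N(2+i\eta)$, while $\mathsf m_{sc}(2+i\eta)=-1+\sqrt{i\eta}+O(\eta)$. So (F) gives
\begin{equation}\label{eq:Delta}
\limsup_{N\to\infty}\Prob\big(|\Delta_N(R)|>\delta\big)\le\frac C{R\delta}.
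\end{equation}
We have
\begin{equation*}
\K_N-\K_N^{R,k}=\Re\Delta_N(R)+\sum_{j>k}\frac{\gamma_j-1}{\Lambda_1-\Lambda_j}+\Re\sum_{j>k}\left(\frac1{\Lambda_1-\Lambda_j}-\frac1{iR-\Lambda_j}\right).
\end{equation*}
The first term is controlled by \eqref{eq:Delta}. For the others, let $R\ge2$ and consider the event
\begin{equation*}
|\Lambda_1|\le R,\qquad\Lambda_k\le-R^4,\qquad|\Delta_N(R^4)|\le1 .
\end{equation*}
By (B), (E) and \eqref{eq:Delta}, its probability tends to $1$ in the iterated limit. On this event,
\begin{equation*}
\sum_{j>k}\frac1{\Lambda_j^2}\le\frac2{R^4}\left|\Im\sum_{j=1}^N\frac1{iR^4-\Lambda_j}\right|\le\frac C{R^2}.
\end{equation*}
Given the eigenvalues, the second term is therefore centred with variance at most $CR^{-2}$. The third term is at most $CR\sum_{j>k}\Lambda_j^{-2}\le C/R$ in absolute value. The claim follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Wigner}]
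Fix $R$ and $k$. The pair $(\Lambda_1,\K_N^{R,k})$ is a function of $\Lambda_1,\dots,\Lambda_k$ and of the independent variables $\gamma_2,\dots,\gamma_k$. This function is continuous where $\Lambda_1>\Lambda_2$. By (B) and (E), the pair has the same limit law for $\mathbf H$ as for the GUE. Proposition \ref{prop:trunc} applies to both ensembles. Hence the L\'evy-Prokhorov distance between the laws of $(\Lambda_1,\K_N)$ in the two ensembles tends to $0$. For the GUE, Theorems \ref{thm:main} and \ref{thm:painleve} identify the limit.
\end{proof}

\end{document}
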